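\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Derangements in cosets and value sets]{Derangements in cosets of finite classical groups and a Boston--Shalev theorem for polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a sharp analog of the Boston--Shalev theorem for value sets of polynomials over finite fields. An indecomposable polynomial whose degree is large and is not a power of the characteristic is either exceptional or omits asymptotically at least $2/7$ of the field. The constant $2/7$ is attained in infinitely many degrees. We deduce a positive proportion form of the Carlitz--Wan conjecture, and prove a similar result for covers of curves of any genus with a totally ramified rational point. The proofs rest on lower bounds for the proportion of derangements in a coset of a classical group, uniform in the dimension, the field and the outer automorphism.
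\end{abstract}

\maketitle

\section{Introduction}

Let a finite group act transitively on $n>1$ points. An element which moves every point is a derangement, and Jordan observed that there always is one. The proportion of derangements can be as small as $1/n$. For simple groups it is bounded below by an absolute constant. This was conjectured by Boston et al \cite{BDF} and by Shalev, and was proved by {\L}uczak and Pyber \cite{LP} for alternating groups and by Fulman and Guralnick, in a series of papers ending with \cite{FG3}, for groups of Lie type.

One of the main reasons for wanting such a bound is that derangements count the rational points missed by a map over a finite field (see \cite{GW,FG1}). Let $q$ be a power of the prime $p$ and let $f\in\F_q[T]$ be separable of degree $n$. Let $A$ and $G$ be the Galois groups of $f(T)-z$ over $\F_q(z)$ and over $\overline{\F}_q(z)$. Then $A=\langle G,x\rangle$, where $x$ acts on constants as the $q$th power map. The group $A$ is primitive exactly when $f$ is indecomposable over $\F_q$. Write $\delta(S)$ for the proportion of derangements in a set $S$ of permutations, and put $\delta(f)=\delta(Gx)$. The Chebotarev density theorem gives \cite{Co,GW}
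\begin{equation}\label{cheb}
|f(\F_{q^j})|=(1-\delta(f))\,q^j+O_n(q^{j/2})
\end{equation}
for all $j$ prime to $|A:G|$, and in particular for $j=1$. If $\delta(f)=0$, then $f$ permutes all these fields and is called exceptional.

Thus the arithmetic problem concerns a coset, and for cosets the Boston--Shalev theorem is false. A coset of a simple group may have no derangements, or a positive but arbitrarily small proportion of them (Example \ref{ex}). The first phenomenon is well understood for polynomials. Fried, Guralnick and Saxl \cite{FGS} restricted the possible groups, the exceptional polynomials of degree not a power of $p$ were found in \cite{GZ,GRZ}, and Fan \cite{Fan} has recently announced a complete classification.

Less is known about the second phenomenon. The closest earlier work is that of Guralnick and Wan \cite{GW}. They showed that a polynomial which is not exceptional satisfies $\delta(f)\ge 1/6$ if $p\nmid n$, while for $p\mid n$ their lower bound is of order $1/n$. Other bounds which decay with $n$ are given in \cite{FG1,Ga} when $A=G$, and further cosets are studied in \cite{Pa}. We remove the assumption $p \nmid n$ and find the best constant.

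\begin{thm}\label{thm:poly}
There is an absolute constant $n_0$ with the following property. Let $f\in\F_q[T]$ be separable and indecomposable of degree $n\ge n_0$. If $n$ is a power of $p$, assume that $A$ is not an affine group. Then either $f$ is exceptional or
\[ \delta(f)\ge 2/7. \]
Equality holds for $T^{r^2+r+1}+T\in\F_2[T]$ whenever $r>1$ is a power of $2$.
\end{thm}

So the value set has density $1$ or at most $5/7$. The number $2/7$ is also the constant which Boston et al \cite{BDF} had proposed for simple groups. The affine case must be excluded: if $\F_n\subseteq\F_q$, then $f=T^n+T^{n-1}$ has $A=G=AGL(1,n)$ and $\delta(f)=1/n$. We do not study that case, and we do not compute $n_0$.

The Carlitz--Wan conjecture, proved in \cite{FGS} for even degree and by Lenstra \cite{CF} in general, says that an exceptional polynomial has degree prime to $q-1$. So for $q$ large, any other polynomial misses some value. In fact it misses a fixed proportion of all values.

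\begin{thm}\label{thm:carlitz}
There is an absolute constant $\delta_0>0$ such that every $f\in\F_q[T]$ of degree $n\geq 1$ with $\gcd(n,q-1)>1$ satisfies
\[ |f(\F_q)|\le(1-\delta_0)q+O_n(q^{1/2}). \]
\end{thm}

The definitions of $A$, $G$ and $\delta$ apply to any separable cover $\pi$ of smooth, projective, geometrically irreducible curves over $\F_q$. Again $\delta(\pi)$ is the asymptotic proportion of rational points which are missed. The next result does not depend on the genus.

\begin{thm}\label{thm:curves}
Let $\pi$ be such a cover, indecomposable of degree $n\ge n_0$ and totally ramified over some rational point. If $\delta(\pi)<2/7$, then either $A$ is affine, or $p\in\{2,3\}$, $n=p^a(p^a-1)/2$ with $a$ odd, and $A$ has socle $PSL(2,p^a)$.
\end{thm}

These are the alternatives which \cite{FGS} obtains for exceptional polynomials. Thus in large degree their theorem survives when ``no derangements'' is weakened to ``a proportion less than $2/7$''. All three results come from the following one, in which $I$ plays the role of the inertia group at infinity.

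\begin{thm}\label{thm:group}
Let $A$ be a primitive group of degree $n\ge n_0$ which is not affine. Let $A=\langle G,x\rangle$ with $G$ normal in $A$. Suppose that $x$ normalizes a transitive subgroup $I=P\rtimes C$ of $G$, where $P$ is a $p$-group and $C$ is cyclic of order prime to $p$. Then $\delta(Gx)\ge 2/7$, unless $p\in\{2,3\}$, $n=p^a(p^a-1)/2$ with $a$ odd, and $A$ has socle $PSL(2,p^a)$.
\end{thm}

The idea of using $I$ to factorize $A$ is from \cite{FGS,GS}, and through it we depend on the classification of finite simple groups. The use of moments to count derangements is also well known \cite{BDF,GW}. On their own, moments give bounds which decay with the size of the field. We combine them with the parity of the dimension of the fixed space of a semilinear map, which forces an element with one fixed point to have others.

Section \ref{sec:back} collects counting lemmas and the classification results we need. Section \ref{sec:lin} treats cosets of linear and alternating groups, and Section \ref{sec:form} treats the other classical groups. Section \ref{sec:inertia} brings in the subgroup $I$ and proves Theorem \ref{thm:group}. Section \ref{sec:proofs} deduces the other theorems.

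\section{Background}\label{sec:back}

\subsection{Counting in a coset}

Let $x$ normalize a finite group $N$, and let $\langle N,x\rangle$ act on a finite set. Call an $N$-orbit \emph{stable} if $x$ preserves it. A point $\omega$ is fixed by some element of $Nx$ if and only if its orbit is stable, and then the elements fixing it form a coset of $N_\omega$. Hence the mean number of fixed points of a random element of $Nx$ is the number of stable orbits. We use this constantly.

If $Y$ is a random nonnegative integer with mean $a>0$ and $\E[Y(Y-1)]\le b$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\E\Big[\frac{Y}{1+Y}\Big]\ge\frac{a^2}{\E[Y(1+Y)]}\ge\frac{a^2}{2a+b}.
\end{equation}

Suppose that $N$ is transitive on $\Delta$. Let $X$ be the number of fixed points on $\Delta$ of a random element of $Nx$. Let $\E_\alpha$ and $\E_{\alpha,\beta}$ denote expectation conditional on fixing $\alpha$, or two distinct points $\alpha,\beta$. Let $o_j$ be the number of stable orbits on $j$-tuples of distinct points.

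\begin{lemma}\label{count}
\begin{enumerate}
\item $\delta(Nx)=\E[\max(X-1,0)]=\E_\alpha[1-1/X]$.
\item If $N$ is $2$-transitive, then $\delta(Nx)=\E_{\alpha,\beta}[1/X]$ and $\E_{\alpha,\beta}[X]=2+o_3$.
\item If $o_2>0$, then $\delta(Nx)\ge o_2^2/(2o_2+o_3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first equality holds because $\E[X-1]=0$. For any function $\phi$ we have $\E[X\phi(X)]=\E_\alpha[\phi(X)]$, and in the $2$-transitive case $\E[X(X-1)\phi(X)]=\E_{\alpha,\beta}[\phi(X)]$. This gives (1) and (2). For (3), apply \eqref{cs} to $Y=X-1$, conditional on fixing $\alpha$.
\end{proof}

\subsection{Semilinear maps}

Let $h$ be an invertible $\theta$-semilinear map of a vector space over a finite field $F$. Throughout, $e$ is the order of $\theta$, $F_0$ is its fixed field, and $s=|F_0|$. The vectors fixed by $h$ form an $F_0$-space $\Fix(h)$, whose dimension we call $\kappa(h)$. By Galois descent,
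\[ F\otimes_{F_0}\Fix(h)=\ker(h^e-1). \]
A point means a $1$-dimensional subspace. If $hv=cv$, the \emph{label} of the fixed point $\langle v\rangle$ is the norm of $c$ to $F_0$, which is the eigenvalue of $h^e$ on $v$. By Hilbert's Theorem 90, the fixed points with this label are the points of the projective $F_0$-space on $\Fix(c^{-1}h)$.

\subsection{Results depending on the classification}

We recall the primitive case of the theorem of Li and Xia \cite[Theorem 1.1, Propositions 4.1 and 4.3]{LX}, restated using triality and the isomorphisms between classical groups of small dimension.

\begin{thm}\label{list}
Let $A$ be almost simple with sufficiently large socle $L$. If $A$ is primitive on $\Delta$ and has a solvable transitive subgroup, then one of the following holds.
\begin{enumerate}
\item[(a)] $L$ is alternating, acting on points or on unordered pairs.
\item[(b)] $L=PSL(d,r)$, $d\ge2$, acting on points.
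\item[(c)] $L=Sp(2d,r)$, $r$ even, $d\ge1$, acting on quadratic forms of minus type.
\item[(d)] $L=\Omega(2d+1,r)$, $r$ odd, $d\ge1$, acting on the nonsingular points whose orthogonal complement has minus type.
\item[(e)] $L=P\Omega^+(2d,r)$, $d\ge3$, acting on an orbit of nonsingular points.
\item[(f)] $L=PSU(2d,r)$, $d\ge2$, acting on nonsingular points.
\end{enumerate}
Also, if $A$ is a product of two solvable subgroups, then $L=PSL(2,r)$.
\end{thm}

In (b)--(f), $A$ is induced by semilinear maps, which in (c)--(f) preserve the form up to a scalar and a field automorphism. The degree is $r^d(r^d-1)/2$ in (c) and (d), $r^{d-1}(r^d-1)/\gcd(2,r-1)$ in (e), and $r^{2d-1}(r^{2d}-1)/(r+1)$ in (f).

\begin{thm}[\cite{Gu}]\label{primepower}
A nonabelian simple transitive group of prime power degree $m$ is $A_m$, or $PSL(d,r)$ on points, or one of $PSL(2,11)$, $M_{11}$, $M_{23}$, $PSU(4,2)$ with $m=11,11,23,27$ respectively.
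\end{thm}

We also use two facts about nonabelian simple groups $L$. Every Sylow subgroup has order less than $|L|^{1/2}$ \cite[Theorem 3.6]{KLST}. The largest order of an automorphism is $o(|L|^{1/2})$ as $|L|\to\infty$, by the bounds in \cite{GMPS}.

\section{Cosets of linear and alternating groups}\label{sec:lin}

In this section and the next, $x$ is any permutation of $\Delta$ which normalizes $L$. For classical $L$, the numbers $e$ and $s$ refer to the field automorphism of $x$.

\begin{prop}\label{linear}
Let $L=PSL(d,r)$ act on points, with $d\ge3$. Then $\delta(Lx)\ge2/7$, with equality if $d=3$ and $s=2$.
\end{prop}

\begin{proof}
Here $o_2=1$ and $o_3=2$. If $s=2$, then $X\in\{0,1,3,7,15,\dots\}$. For these values
\[ \max(X-1,0)\ge X(X-1)(10-X)/21, \]
with equality for $X\le7$. The right side has mean $(8o_2-o_3)/21=2/7$. This settles the case $s=2$.

Let $s\ge3$, and work in a coset of $SL(d,r)$. We bound $\E_{\alpha,\beta}[1/X]$. The labels $\lambda,\mu$ of $\alpha,\beta$ are independent and uniform in $F_0^*$. Let $Y$ be the number of fixed points off the line $\alpha\beta$. The subgroup of $SL(d,r)$ fixing every vector of $\alpha+\beta$ is transitive on the points off this line, so $Y$ has mean $1$ conditional on $(\lambda,\mu)$. Write $Y=Y_1+Y_2$, where $Y_1$ counts the points with label $\lambda$ or $\mu$.

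If $\lambda\ne\mu$, then $X=2+Y$, and $Y_1=0$ or $Y_1\ge s$. If $\lambda=\mu$, then $X=s+1+Y$, and $Y_1=0$ or $Y_1\ge s^2$. By Jensen's inequality,
\[ \delta(Lx)\ge\frac{s-2}{s-1}\cdot\frac13+\frac1{s-1}\cdot\frac1{s+2}=\frac{s+1}{3(s+2)}, \]
which suffices for $s\ge5$. If $s=3$ and $\lambda\ne\mu$, then $Y=Y_1$ and $1/X\ge1/2-Y/10$. So for $s=3$ we may replace $1/3$ by $2/5$ above, which gives $3/10$.

Finally let $s=4$. Conditional on fixing a third point off the line, with label $\nu$, the product $\lambda\mu\nu$ is independent of $(\lambda,\mu)$: it is constant if $d=3$, and the three labels are independent and uniform if $d>3$. Let $\rho$ be the probability that $\lambda\mu\nu=1$. As $|F_0^*|=3$, the mean of $Y_1$ is $1-\rho$ given $\lambda\ne\mu$, and is $\rho$ given $\lambda=\mu$. In these two cases $1/X$ is at least $1/2-Y_1/12-Y_2/6$ and $1/5-Y_1/105-Y_2/30$ respectively. Taking means with weights $2/3$ and $1/3$ gives $\delta(Lx)\ge(1-\rho)/3+2\rho/7$.
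\end{proof}

\begin{lemma}\label{line}
Let $L=PSL(2,r)$ act on points. Then
\[ \delta(Lx)=\frac12-\frac{o_3}{2(s+1)}. \]
This is at least $1/3$ if $s\neq 3$, and at least $1/4$ if $s=3$.
\end{lemma}

\begin{proof}
An element with at least two fixed points has $2$ or $s+1$ of them, so the formula follows from Lemma \ref{count}(2). If $r$ is even, then $o_3=1$. If $r$ is odd, then $o_3=2$ for $x\in P\Sigma L(2,r)$ and $o_3=0$ otherwise.
\end{proof}

\begin{lemma}\label{easy}
In case (a) of Theorem \ref{list}, and for every group in Theorem \ref{primepower}, we have $\delta(Lx)\ge2/7$.
\end{lemma}

\begin{proof}
We use Lemma \ref{count}(3). For $3$-transitive groups it gives $1/3$. For $A_m$ on pairs with $m\ge8$ we have $o_2=2$ and $o_3=9$, giving $4/13$. For $PSU(4,2)$ on the $27$ lines we have $o_2=2$, and the two-point stabilizers have orbits of lengths $1,8,8,8$ and $5,5,5,10$ on the other lines. So $o_3\le8$, giving $1/3$. In $PSL(2,11)$ of degree $11$, the elements of orders $6$ and $11$ are derangements, and their proportion is $23/66$. For $PSL(d,r)$ use the two preceding results, noting that $3^a+1$ is not a prime power for $a>1$.
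\end{proof}

\section{Cosets of symplectic, orthogonal and unitary groups}\label{sec:form}

We treat cases (c)--(f) of Theorem \ref{list}. Let $V$ be the natural module, over the field $F$. In (d)--(f) we scale the form so that $\Delta$ consists of the points spanned by vectors of norm $1$. Every $x$ is then induced by a \emph{semi-isometry}, that is, a $\theta$-semilinear map which changes the values of the form by $\theta$.

\subsection{Preliminaries on quadratic forms}

By Witt's theorem, the $O(V)$-orbit of a linearly independent tuple of vectors is determined by the values of the quadratic form $Q$ and its bilinear form on the tuple. It is stable if and only if these values lie in $F_0$. It is a single $\Omega(V)$-orbit provided that the orthogonal complement of the tuple contains a nonsingular vector (in characteristic $2$) or a nondegenerate plane (in odd characteristic), since the stabilizer then contains enough reflections.

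In even dimension, the Dickson invariant of an isometry $g$ is the parity of $\dim\ker(g-1)$. In plus type it is $1$ exactly when $g$ interchanges the two families of maximal totally singular subspaces. We say that a semi-isometry \emph{swaps} if it interchanges these families.

\begin{lemma}\label{parity}
Let $h$ be a semi-isometry of a nondegenerate quadratic space $W$ of positive even dimension.
\begin{enumerate}
\item For $g\in O(W)$ of Dickson invariant $i$, $\kappa(gh)\equiv\kappa(h)+ei\pmod 2$.
\item If $W$ has plus type, $\kappa(h)$ is odd if and only if $e$ is odd and $h$ swaps.
\item If $W$ has minus type and $e$ is even, then $\kappa(h)$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
The parity of $\kappa(h)$ is the Dickson invariant of $h^e$, which gives (1) and (2). For (3), let $F'/F$ be the quadratic extension, with involution $\sigma$. Extend $\theta$ to $\theta'\in\Aut(F')$. Since $e$ is even, $\theta'$ has order $2e$, and $(\theta'\otimes h)^e=\sigma\otimes h^e$ does not swap on $F'\otimes W$. But $\sigma\otimes1$ swaps, because $W$ has minus type. Hence $1\otimes h^e$ swaps.
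\end{proof}

Put $\eta(s)=1-s/(s^2-1)$. This increases with $s$, and takes the values $1/3$, $5/8$, $11/15$, $19/24$ at $s=2,3,4,5$.

\begin{lemma}\label{eta}
Let $V$ have plus type and dimension at least $6$, and let $h$ be a random semi-isometry in a given coset of $\Omega(V)$.
\begin{enumerate}
\item If $\kappa$ is even on the coset, then $\Fix(h)=0$ with probability at least $\eta(s)$. For $s=2$ the probability is at least $44/105$.
\item If $\kappa$ is odd and the characteristic is $2$, then $\Fix(h)$ is spanned by one singular vector with probability at least $\eta(s)/(s-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=|\Fix(h)|$. There are $s$ stable orbits on nonzero vectors, so $\E[M-1]=s$. In (1), $M-1$ is $0$ or at least $s^2-1$, and the first bound follows.

Let $s=2$. There are $8$ stable orbits on independent pairs. There are at most $65$ on independent triples, as only the orbit of bases of maximal totally singular subspaces can split. Hence $\E[M]=3$, $\E[M^2]=15$ and $\E[M^3]\le136$. As $M$ is a power of $4$, the probability that $M=1$ is at least
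\[ \frac{\E[(4-M)(16-M)(64-M)]}{3\cdot15\cdot63}\ge\frac{1188}{2835}=\frac{44}{105}. \]

In (2), the mean number of nonzero singular fixed vectors is $1$. Conditional on fixing such a vector $v$, the number of fixed vectors outside $\langle v\rangle$ has mean $s^2$, and is $0$ or at least $s^3-s$. So it is $0$ with probability at least $\eta(s)$. Each element found in this way is counted for $s-1$ vectors $v$.
\end{proof}

\begin{lemma}\label{three}
In cases (d) and (e), suppose that $\dim V\ge5$, $s=3$ and $e$ is odd. Then $\delta(Lx)\ge2/7$.
\end{lemma}

\begin{proof}
Normalize the bilinear form by $(v,v)=Q(v)$, and note that $-1$ is not a square in $F$. If $h$ fixes the points spanned by vectors $v,w$ of norm $1$, then $hv=\pm v$ and $hw=\pm w$. So $(v,w)^\theta=\pm(v,w)$, and as $e$ is odd, $(v,w)\in\F_3$. Thus $o_2=2$.

Consider three points of $\Delta$ fixed by $h$. If they are collinear, they have equal labels and lie in the $\F_3$-span of two such vectors $v,w$. This span has three points of $\Delta$ if $(v,w)\ne0$, and two otherwise. So collinear triples give one stable $O(V)$-orbit. For a noncollinear triple, the $O(V)$-orbit is determined by which pairs are orthogonal and, if none is, by the product of the three inner products. This gives at most nine stable orbits.

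We claim that none of these orbits splits under $\Omega(V)$. Let $U$ be the span of the triple. The claim is clear if $U^\perp$ contains a nondegenerate plane. Otherwise $\dim U=3$ and $\dim V\le6$. It suffices to show that $-1$ and a reflection in a vector of $U^\perp$ generate $O(V)/\Omega(V)$.

If $\dim V=6$, then $-1$ has determinant $1$ and nontrivial spinor norm, and $U^\perp$ contains a nonsingular vector. If $\dim V=5$, then $v^\perp$ has Witt index $1$ for $\langle v\rangle\in\Delta$, so the radical of $U$ has dimension $1$. The only Gram matrix of rank $2$ in our list has exactly one nonorthogonal pair, so $U$ contains orthogonal vectors $v,w$ of norm $1$. Then $V$ is the orthogonal sum of a hyperbolic plane and $\langle v\rangle,\langle w\rangle,\langle y\rangle$ with $y\in U^\perp$. As $v^\perp$ has minus type, $Q(y)$ is a square. So $-1$ and the reflection in $y$ both have determinant $-1$, and their spinor norms differ.

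Therefore $o_3\le10$, and Lemma \ref{count}(3) gives $4/14$.
\end{proof}

\subsection{$Sp(2d,r)$}

\begin{prop}\label{sp}
In case (c), $\delta(Lx)\ge2/7$, unless $d=1$, $s=2$ and $e$ is odd. In that case $\delta(Lx)=0$.
\end{prop}

\begin{proof}
Let $B$ be the alternating form and let $Q\in\Delta$. The quadratic forms which polarize to $B$ are $Q_v=Q+B(v,\cdot)^2$ for $v\in V$. The forms $Q_v$ and $Q$ have the same type exactly when $Q(v)$ has trace $0$ over $\F_2$. An element $h$ which fixes $Q$ sends $Q_v$ to $Q_{hv}$. So we must bound the mean of $1-1/X$ over a coset of $O(Q)$, where $X$ is the number of $v\in\Fix(h)$ for which $Q(v)$ has trace $0$. Note that $Q(v)\in F_0$ for $v\in\Fix(h)$.

If $e$ is even, the trace vanishes on $F_0$ and $\kappa(h)$ is odd. So $X\ge2$ and $\delta(Lx)\ge1/2$.

Let $e$ be odd. By Lemma \ref{parity}, $\kappa$ is odd on one of the two cosets of $\Omega(Q)$ and even on the other. On the odd one, $X\ge s/2$. This gives $\delta(Lx)\ge3/8$ for $s\ge8$.

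Suppose that $s=4$. The odd coset contributes at least $1/4$, so consider the even one. If $d=1$, then $X\in\{1,6\}$ and $X-1$ has mean $1$, so $1-1/X$ has mean $1/6$. If $d\ge2$, then $X-1$ has mean $2$. Also $(X-1)(X-2)$ has mean at most $16+2$, the two terms coming from independent and dependent pairs of vectors. By \eqref{cs}, $1-1/X$ has mean at least $2/11$. In both cases $\delta(Lx)\ge1/4+1/12$.

Suppose that $s=2$. Now $X-1$ counts nonzero singular fixed vectors. If $d=1$ there are none. If $d=2$, then $o_2=o_3=1$ and $\delta(Lx)\ge1/3$. For $d\ge3$, consider instead the elements $h$ fixing a given form of plus type, half of which have $\kappa(h)$ even. If $\Fix(h)=0$, then $h$ fixes no other form. If $\Fix(h)$ is spanned by a nonzero singular vector, then $h$ fixes exactly two forms, both of plus type. Such elements are derangements on $\Delta$. Summing over the forms of plus type and using Lemma \ref{eta},
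\[ \delta(Lx)\ge\frac12\cdot\frac{44}{105}+\frac12\cdot\frac12\cdot\frac13=\frac{41}{140}>\frac27.\qedhere \]
\end{proof}

\subsection{$\Omega(2d+1,r)$}

\begin{prop}\label{odd}
In case (d), $\delta(Lx)\ge2/7$, unless $d=1$, $s=3$ and $e$ is odd. In that case every element of $Lx$ has at most $3$ fixed points.
\end{prop}

\begin{proof}
Let $\alpha=\langle u\rangle$ with $Q(u)=1$, and let $W=u^\perp$. Represent each element of $Lx$ fixing $\alpha$ by a semi-isometry $h$ with $hu=u$. The restrictions $h|_W$ fill two cosets of $\Omega(W)$, which differ by an isometry of determinant $-1$.

If $h$ fixes a nonzero $w\in W$, it fixes the $s+1$ points of $F_0u+F_0w$. At least $s-1$ of these are nonsingular, and on at least $(s-1)/2$ of them $Q$ takes a value which is a nonzero square in $F_0$. If $e$ is even, such a $w$ always exists by Lemma \ref{parity}, and all elements of $F_0$ are squares in $F$. So $X\ge2$ and $\delta(Lx)\ge1/2$.

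Let $e$ be odd. Then $w$ exists throughout one of the two cosets, which contributes at least $1/2-1/(s-1)$ to $\E_\alpha[1-1/X]$. This suffices for $s\ge7$.

For $s=5$ this contribution is $1/4$. On the other coset, let $Y$ count the fixed points of $\Delta$ lying in $W$. The group $\Omega(W)$ is transitive on the points of $\Delta$ in $W$; for $d=1$ this uses $r\equiv1\pmod4$, so that $SO(W)=\Omega(W)\times\langle-1\rangle$. Thus $Y$ has mean $1$. As in Lemma \ref{three}, a stable $O(W)$-orbit on pairs of such points is determined by an element of $\F_5$ up to sign. Each splits into at most four $\Omega(W)$-orbits, so $Y(Y-1)$ has mean at most $12$. Since $X\ge1+Y$, \eqref{cs} gives $\delta(Lx)\ge1/4+1/28=2/7$.

For $s=3$ and $d\ge2$ use Lemma \ref{three}. If $s=3$ and $d=1$, another fixed point $\langle v\rangle$ with $Q(v)=1$ has $(u,v)\in\F_3$. As $W$ is anisotropic, $(u,v)\neq\pm1$. So the fixed points are pairwise orthogonal.
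\end{proof}

\subsection{$\Omega^+(2d,r)$}

We first give the example mentioned in the introduction.

\begin{example}\label{ex}
{\rm In case (e), let $r$ be even and let $x$ be a reflection. Every element of $Lx$ fixes a nonzero vector, so a derangement must fix a nonzero singular vector. By Lemma \ref{eta} and its proof,
\[ \frac{\eta(r)}{r-1}\le\delta(Lx)\le\frac1{r-1}. \]}
\end{example}

Thus some hypothesis is needed in the next result.

\begin{prop}\label{plus}
In case (e), let $G$ be a group normalized by $x$ which has $L$ as a normal subgroup. If $x$ does not swap, then $\delta(Gx)\ge2/7$.
\end{prop}

\begin{proof}
Call a coset of $L$ odd if it swaps and has $e$ odd, and even otherwise. By Lemma \ref{parity} this is the parity of $\kappa(h)$ and of $\kappa(-h)$, for $h$ representing an element of the coset. If both vanish, then $h$ is a derangement. The two are equal if $r$ or $e$ is even. So Lemma \ref{eta} bounds $\delta$ below on an even coset by $\eta(s)$ if $r$ or $e$ is even, and by $2\eta(s)-1$ in general. Together with Lemmas \ref{eta}(2) and \ref{three}, this shows:
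\begin{itemize}
\item a coset with $s=2$ has $\delta\ge1/3$;
\item a coset with $s=3$ and $e$ odd has $\delta\ge2/7$;
\item every other even coset has $\delta\ge7/12$;
\item an odd coset with $s=4$ has $\delta\ge11/45$.
\end{itemize}
In particular every even coset has $\delta\ge2/7$, and we are done unless some element of $G$ swaps.

In that case take a $2$-element $y\in G$ which swaps. If $y$ is not linear, replace it by a power whose field automorphism has order $2$. Multiplication by $y$ maps the odd cosets in $Gx$ injectively to even ones. It either preserves $(s,e)$ or changes it to $(s^{1/2},2e)$. So if the even coset has $s=2$, the odd one has $s\in\{2,4\}$. If the even coset has $s=3$ and $e$ odd, then so does the odd one. Since $1/3+11/45>4/7$ and $7/12>4/7$, the two values of $\delta$ always have sum at least $4/7$.
\end{proof}

\subsection{$U(2d,r)$}

\begin{prop}\label{unitary}
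In case (f), every coset of $PGU(2d,r)$ has $\delta\ge2/7$.
\end{prop}

\begin{proof}
Let $\alpha=\langle u\rangle$ with $(u,u)=1$, let $W=u^\perp$, and normalize $hu=u$. Then $h|_W$ is uniform on a coset of $GU(W)$.

Suppose that $e$ is even. Then $F_0\subseteq\F_r$, and $b(v,w)=(v,h^{e/2}w)$ is a nondegenerate bilinear form on $W$ satisfying $b(w,v)=b(h^ev,w)$. So $b((1-h^e)v,w)$ is alternating, and $1-h^e$ has even rank on $W$. As $\dim W$ is odd, $h$ fixes some nonzero $w\in W$. The space $F_0u+F_0w$ has at least two nonsingular points. So $X\ge2$ and $\delta\ge1/2$.

Now let $e$ be odd, and write $s=t^2$. The label of a nonsingular fixed point is a $(t+1)$st root of unity, and points with different labels are orthogonal. Multiplication by scalar isometries permutes the $t+1$ labels transitively.

Let $\epsilon_j$ be the probability that a random element of the coset of $\theta$-semi-isometries of a $j$-dimensional unitary space has a nonzero fixed vector. The stable orbits on independent $i$-tuples correspond to the hermitian $i\times i$ matrices over $F_0$ of rank at least $2i-j$. So $|\Fix|$ has the same moments, and hence the same distribution, as for $GU(j,t)$. By the formula of Rudvalis and Shinoda (see \cite{FS}),
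\[ 1-\epsilon_j=\sum_{i=0}^j\frac{(-1)^{i(i+1)/2}}{(t+1)(t^2-1)\cdots(t^i-(-1)^i)}. \]
For $j\ge2$ this gives
\[ \frac1{t+1}\le\epsilon_j\le\epsilon:=\frac{t^2}{(t+1)(t^2-1)}<\frac1t, \]
and also $\epsilon_j\ge.43$ if $t=2$.

Let $\mathcal A$ be the event that $\Fix(h|_W)\ne0$. On $\mathcal A$ we have $X\ge t^2-t$, and $X\ge t^2$ if $\Fix(h|_W)$ contains a nonzero singular vector. Off $\mathcal A$, let $Z$ be the number of different labels of nonsingular fixed points in $W$, so that $X\ge1+Z$. On $\mathcal A$ put $Z=0$.

The mean number of nonsingular fixed points $\langle v\rangle\subset W$ with a given label $\lambda\ne1$ is $1/(t+1)$. Given such a point, with probability at least $1-2\epsilon$ neither $1$ nor $\lambda$ is an eigenvalue of $h^e$ on $\langle u,v\rangle^\perp$. Counting these points, and then orthogonal pairs of points, gives
\[ \E_\alpha[Z]\ge\frac{t(1-2\epsilon)}{t+1},\qquad \E_\alpha[Z(Z-1)]\le\frac{t(t-1)}{(t+1)^2}. \]

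Let $t\ge3$. Then $1/(t^2-t)+t\epsilon\le13/12$ and $t(t-1)/(t+1)\le t-3/2$. Since $Z/(1+Z)\ge Z/2-Z(Z-1)/6$, Lemma \ref{count}(1) gives
\[ (t+1)\delta\ge1-\frac1{t^2-t}+\frac t2-t\epsilon-\frac{t(t-1)}{6(t+1)}\ge\frac t3+\frac16. \]
So $\delta\ge7/24$.

Let $t=2$, so that $\epsilon=4/9$ and $Z\le2$. The probability that $\Fix(h|_W)$ is spanned by one nonsingular vector is $(1-\epsilon_{2d-2})/3\le.19$. On the rest of $\mathcal A$ we have $X\ge4$. Hence
\[ \delta\ge\tfrac34(.43)-\tfrac14(.19)+\tfrac13\cdot\tfrac2{27}>.29.\qedhere \]
\end{proof}

\section{Groups with a transitive inertia subgroup}\label{sec:inertia}

We now assume the hypotheses of Theorem \ref{thm:group}, with $n$ sufficiently large. Let $N=L^k$ be the socle of $A$, where $L$ is nonabelian simple. Since $A/G$ is cyclic, $N\le G$. Write $m_\ell$ for the $\ell$-part of an integer $m$. For a prime $\ell\ne p$, a Sylow $\ell$-subgroup of $I$ is cyclic, and all its orbits have length divisible by $n_\ell$.

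We note that if an element of $AGL(D,\ell)$ is transitive on $\F_\ell^D$, with $D\geq 1$, then
\begin{equation}\label{affine}
D=1\quad\text{or}\quad\ell^D=4.
\end{equation}
Indeed it is a unipotent element of $GL(D+1,\ell)$ of order $\ell^D$, so $\ell^{D-1}\le D$.

\subsection{Reduction}

\begin{lemma}\label{reduce}
One of the following holds.
\begin{enumerate}
\item $A$ is almost simple.
\item $A\le S_m\wr S_k$ in product action with $k\geq 2$, and $m$ is a power of $p$.
\item $A\le S_m\wr S_2$ in product action with $k=2$, $m$ is twice a power of $p$, and $I$ interchanges the two coordinates.
\item $k=2$, and $N$ acts on $L$ by left and right multiplication.
\end{enumerate}
\end{lemma}

\begin{proof}
By the O'Nan--Scott theorem \cite{DM}, $N_\alpha$ is either a product of proper subgroups of the $k$ factors, or a product of $k/j$ full diagonal subgroups, each involving $j\ge2$ factors.

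In the first case $A\le S_m\wr S_k$ with $n=m^k$. Suppose that $k\ge2$ and that a prime $\ell\ne p$ divides $m$. Let $c$ generate a Sylow $\ell$-subgroup of $I$, and let $k'\le k$ be the order of its image in $S_k$. Each component of $c^{k'}$ has a cycle of length dividing $m_\ell$. So $c$ has an orbit of length at most $k'm_\ell$, and $m_\ell^{k-1}\le k'$. Hence $k=k'=m_\ell=2$, which gives (3).

In the second case, choose an odd prime $\ell\ne p$ dividing $|L|$, and let $c$ be as before. Let $S$ be a Sylow $\ell$-subgroup of $N\langle c\rangle$ containing $c$. It has an orbit $\alpha^S$ of length $n_\ell$. Both $c$ and $R=S\cap N$ are transitive on this orbit, and $R_\alpha$ is a Sylow subgroup of $N_\alpha$. The orbits on $\alpha^S$ of the normal subgroup $R_\alpha\Phi(R)$ of $S$ form an affine space over $\F_\ell$, on which $S$ acts by affine maps. Comparing the numbers of generators of $R$ and $R_\alpha$ shows that its dimension is at least $k-k/j$. By \eqref{affine}, $k=j=2$.
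\end{proof}

\subsection{Almost simple groups}

Since $I$ is solvable, Theorem \ref{list} applies when $A$ is almost simple. We need two lemmas to rule out the cosets with too few derangements.

\begin{lemma}\label{line3}
Let $L=PSL(2,r)$ act on points, with $r=3^a$ large. Suppose that $L\le H\le P\Gamma L(2,r)$, and that $H$ has a transitive subgroup $J$ which is an extension of a normal $p$-subgroup by a cyclic $p'$-group. Then every coset of $H$ in $P\Gamma L(2,r)$ has $\delta\ge13/40$.
\end{lemma}

\begin{proof}
We use Lemma \ref{line}. If $H\not\le P\Sigma L(2,r)$, then half the cosets of $L$ in a coset of $H$ have $o_3=0$, and $\delta\ge3/8$. If the field automorphism of some element of $H$ is not a square in $\Aut(\F_r)$, then at least half have $s\ge9$, and $\delta\ge(1/4+2/5)/2=13/40$. Suppose that neither holds, and let $S$ be a Sylow $2$-subgroup of $J$.

If $a$ is odd, then $4$ divides $r+1$, so $S$ is a Klein four group. Hence $p=2$ and $J\le N_H(S)$. But this normalizer has order at most $12a<r+1$.

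So $a$ is even and $r+1\equiv2\pmod4$. If $p=2$, then $S$ is normal in $J$ and all its orbits have length $2$. Nonidentity elements fix at most $r^{1/2}+1$ points, so orbit counting gives $|S|=2$. Thus $S=\langle y\rangle$ is cyclic for every $p$, and $y$ is a derangement with a $2$-cycle, which we may take to be $(0,\infty)$. Then $y$ sends $z$ to $cz^{-9^j}$ for some $j$ and some square $c$. It acts separately on the $2$-part and the odd part of $\F_r^*$. It has a fixed point on the first because $9^j+1\equiv2\pmod4$, and on the second because it is a $2$-element. This is a contradiction.
\end{proof}

\begin{lemma}\label{parabolic}
In case (e), $x$ does not swap. In case (f), $G$ contains $PGU(2d,r)$.
\end{lemma}

\begin{proof}
Write $r=p_0^a$ with $p_0$ prime. A $p_0$-element of $A$ has order at most $4adp_0$, which is less than $n_{p_0}$. So $p_0=p$. Also $|A:L|_p\le2a$, so $P\cap L\ne1$. Let $E$ be the fixed space of the unipotent lift of $P\cap L$. Then $0\ne E\ne V$, and $E$ is invariant under $N_A(I)$.

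By Zsigmondy's theorem there is a prime $\ell$ modulo which $p$ has order $d\log_p|F|$. It divides $n$ but not $|A:L|$ or $|F|-1$. A generator of the Sylow $\ell$-subgroup of $C$ lifts to an isometry $c$ of $\ell$-power order. Its nontrivial irreducible constituents on $V$ have dimension $d$. If there were only one, the fixed space of $c$ would be nondegenerate of dimension $d$ and would contain a point of $\Delta$. But $c$ is a derangement, so there are two.

Hence $E$ and $E^\perp$ are irreducible under $c$. They intersect nontrivially, as the unipotent group has a nonzero fixed vector in $E^\perp$. So $E=E^\perp$. In the orthogonal case in characteristic $2$, the singular vectors of $E$ form an invariant subspace of codimension at most $1$. Thus $E$ is always a maximal totally singular subspace. Since $x$ preserves $E$, this settles (e).

In case (f), $c$ generates a field $K$ of order $r^{2d}$ in the ring of $\F_p$-linear maps of $E$. This field is its own centralizer and contains $F$. Semi-isometries lifting elements of $C$ centralize $c$, so they act on $E$ through $K^*$ and are $F$-linear. Their group $\widehat C$ is faithful on $E$, since the isometries which are trivial on $E$ form a $p$-group. Also $|\widehat C|\ge(r+1)n/n_p=r^{2d}-1$. So $\widehat C$ induces $K^*$, and every $\gamma\in F^*$ occurs as a determinant on $E$. The corresponding determinants on $V$ are $\gamma^{1-r}$, and these are all the elements of norm $1$.
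\end{proof}

Theorem \ref{thm:group} for almost simple $A$ now follows. Use Lemma \ref{easy} in case (a), and Proposition \ref{linear} and Lemmas \ref{line} and \ref{line3} in case (b). In cases (e) and (f), combine Lemma \ref{parabolic} with Propositions \ref{plus} and \ref{unitary}. In cases (c) and (d), Propositions \ref{sp} and \ref{odd} apply unless $L=PSL(2,p_0^a)$ with $p_0\in\{2,3\}$ and $a$ odd. In that event $p_0$-elements of $A$ have order at most $3a<n_{p_0}$, so $p_0=p$.

\subsection{Product actions}

Consider cases (2) and (3) of Lemma \ref{reduce}. Let $g$ be a random element of a coset of $N$, and let $j$ be the length of the cycle of $g$ through the first coordinate. The first component of $g^j$ is uniform on a coset of $L$ in its normalizer in $S_m$. If it is a derangement, so is $g$. Thus Lemma \ref{easy} settles case (2).

In case (3), let $K$ be the subgroup of $A$ preserving each coordinate. Its image on the first coordinate is primitive with socle $L$. The image of $I\cap K$ is transitive. For otherwise $I$ would preserve a proper subset of the disjoint union of the two coordinate sets, meeting both, and the number of entries of a point in this subset would be a nonconstant invariant of $I$.

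So Theorem \ref{list} applies in degree $m$. The degrees in (c)--(f) are products of two coprime integers greater than $2$, and $m$ is not. Hence we are in case (a) or (b), and Section \ref{sec:lin} gives the bound unless $L=PSL(2,3^a)$. For that group, Lemma \ref{line3}, applied to the image of $G\cap K$, gives $\delta\ge13/40$ on the half of $Gx$ lying in $K$. Lemma \ref{line} gives $\delta\ge1/4$ on the other half. So $\delta(Gx)\ge23/80>2/7$.

\subsection{Diagonal actions}

Consider case (4) of Lemma \ref{reduce}. Let $K$ be the subgroup of $A$ normalizing both factors. Its elements are maps $v\mapsto\beta_1^{-1}v\beta_2$ of $L$, where $\beta_1,\beta_2\in\Aut(L)$ lie in the same coset $L\beta$. Any other elements of $A$ have the form $v\mapsto\beta_1^{-1}v^{-1}\beta_2$.

We claim that $N_A(I)\le K$. Otherwise the two projections of $I\cap K$ to $\Aut(L)$ are isomorphic. A Hall $p'$-subgroup of $I\cap K$ is cyclic, and its two projections have equal orders. Their kernels are therefore equal, and so trivial. Thus $L$ has an automorphism of order at least $|L|/(2|L|_p)$, contrary to the facts at the end of Section \ref{sec:back}.

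So $x\in K$ and $I\le K$. Let $I_1,I_2$ be the projections of $I$. By transitivity $I_1L=I_1I_2$, and Theorem \ref{list} gives $L=PSL(2,r)$.

An element of $K$ has a fixed point exactly when $\beta_1$ and $\beta_2$ are $L$-conjugate. Let $c_1,c_2,\dots$ be the orders of the centralizers in $L$ of representatives of the $L$-classes in $L\beta$. Then $\sum1/c_i=1$, and the corresponding coset of $N$ has $\delta=1-\sum1/c_i^2$. The number of these classes is the number of $\beta$-stable classes of $L$ \cite{FG2}.

The identity and the involutions form stable classes, so $\delta\ge1/2$. If there is a third stable class, then at most one $c_i$ equals $2$, and $\delta\ge1-1/4-1/6=7/12$. A third is given by the elements of order $3$ if $3\nmid r$, by the elements of order $4$ if $r$ is a power of $9$, and by semisimple elements with trace in $F_0\setminus\F_3$ if $3\mid r$ and $s>3$. This leaves only $r=3^a$ with $a$ odd and $s=3$.

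If $G\le K$ we are done. Otherwise choose $y\in G\setminus K$, and pair each coset $Ng\subseteq Gx\cap K$ with $Ngy$. It suffices to show that the two values of $\delta$ have sum at least $7/12$, and we need only consider the remaining case. As $a$ is odd, replacing $y$ by $y^a$ lets us assume that it involves no field automorphism. Then the coset $L\beta$ belonging to $Ngy$ also has $s=3$, and so does $L\beta^2$.

An element of $Ngy$ fixes $v$ exactly when $(v\beta_1)^2=\beta_2\beta_1$. So $\delta(Ngy)$ is the proportion of $L\beta^2$ missed by the squaring map on $L\beta$. Some element of $L\beta$ centralizes an involution of $L$, so this map is not injective and misses an $L$-class. By Lang's theorem, the centralizer in $L$ of an element of $L\beta^2$ embeds in $PGL(2,3)$. Since $8\nmid|L|$, it has order at most $12$. Hence $\delta(Ngy)\ge1/12$, as required. This completes the proof of Theorem \ref{thm:group}.

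\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Let $I$ be an inertia group over the totally ramified point. It is transitive, lies in $G$, and has the form $P\rtimes C$. The point is rational, so the decomposition group, which normalizes $I$, maps onto $A/G$. We may therefore choose $x$ to normalize $I$ and apply Theorem \ref{thm:group}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
A polynomial is totally ramified at infinity, so two cases remain after Theorem \ref{thm:curves}.

Suppose first that $L=PSL(2,r)$ and $n=r(r-1)/2$, with $r$ a large power of $p\in\{2,3\}$. For a polynomial with such a group, $G$ is $PSL(2,r)$ or $PGL(2,r)$ by \cite[Theorem 2.1]{GZ}. If $p=2$, then Proposition \ref{sp} gives the result. If $p=3$, all cosets of $L$ in $Gx$ have the same $s$ and $e$. By Proposition \ref{odd}, we may assume that $X\le3$ on $Gx$. Then $\max(X-1,0)\ge X(X-1)/3$, and Lemma \ref{count} for $G$ gives $\delta(f)\ge o_2/3$. If $o_2=0$, then $X\le 1$ and $\delta(f)=0$. Otherwise $\delta(f)\geq 1/3$.

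Suppose next that $A$ is affine and $p\nmid n$. This case is classical, and we recall the argument. The inertia group at infinity contains an $n$-cycle, so $n$ is prime by \eqref{affine}. Let $N$ be the translation group. Infinity is tamely ramified, with inertia group $N$. By the Riemann--Hurwitz formula, the finite branch points contribute $n-1$ to the different. If one of them has transitive inertia group, it is the only one, it is tame, and $G=N$.

Otherwise each finite inertia group is cyclic, of order $j$ say, and contributes $(n-1)b/j$, where $b$ is its different exponent. So $\sum b/j=1$. In the tame case $b=j-1$. In the wild case the Hasse--Arf theorem gives $b\ge2j-1-j/j_p$. It follows that every $j$ is $2$. The cyclic group $G/N$ is generated by the images of the inertia groups, so $|G:N|\le2$. The derangements in $A$ are the nontrivial translations. Hence $\delta(f)=0$ or $\delta(f)\ge(n-1)/2n$.

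Finally let $f=T^{r^2+r+1}+T\in\F_2[T]$. Substituting $T=U^{r-1}$ in $f(T)-z$ gives $(U^{r^3}+U^r-zU)/U$. So $G\le PGL(3,r)$ acts on points, and $x$ is semilinear with $s=2$. The inertia group at infinity is a Singer cycle. Since $f=T(T^{r+1}+1)^r$, the order of $G$ is even. By Kantor's theorem \cite{Ka}, a proper subgroup of $PGL(3,r)$ containing a Singer cycle normalizes it, and so has odd order. Thus $G=PGL(3,r)$ and $f$ is indecomposable. Proposition \ref{linear} gives $\delta(f)=2/7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:carlitz}]
Write $f$ as a composition of indecomposable polynomials over $\F_q$. Some factor $g$ has degree not prime to $q-1$. This degree is not a power of $p$, so $g$ is separable, and $g$ is not exceptional by Lenstra's theorem \cite{CF}. By Theorem \ref{thm:poly}, $\delta(g)\ge\delta_0:=\min(2/7,1/n_0!)$. Since $|f(\F_q)|\le|g(\F_q)|$, the result follows from \eqref{cheb}.
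\end{proof}

\end{document}
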